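\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\newtheorem{bigcor}[bigthm]{Corollary}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wt}{\widetilde}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\Sym}{Sym}

\title[Local isometries of singular Ricci-flat metrics]{K\"ahler spaces with zero first Chern class: local isometries, local Bochner principle and transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

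\begin{document}

\begin{abstract}
We prove that an arbitrarily small piece of a singular Ricci-flat metric determines the universal quasi-\'etale cover of the compact klt K\"ahler space that carries it: every local isometry between two such spaces extends globally, although the metrics are incomplete. If the augmented irregularity vanishes, the unparametrized geodesics in a small ball already suffice, up to scaling the irreducible factors. The proof combines an extension theorem for K\"ahler metrics with bounded potentials, which needs no curvature hypothesis, with a Bochner principle for locally defined tensors. We also show that the Ricci-flat metric of a very general Calabi--Yau hypersurface of dimension at least three is nowhere algebraic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact K\"ahler space $X$ with klt singularities and $c_1(X)=0$. Each of its K\"ahler classes contains a singular Ricci-flat metric $\omega$ \cite{EGZ}. Claudon, Graf, Guenancia and Naumann showed that holomorphic tensors on $X_\reg$ are parallel for $\omega$, and used this to split off a torus \cite{CGGN}. Their work led to the decomposition theorem of Bakker, Guenancia and Lehn \cite{BGL}. Together with the theorem of Fu, Guo, Song and Wang on fundamental groups \cite{FGSW}, it provides a \emph{universal quasi-\'etale cover}
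\[
\wt X=\C^q\times Z\longrightarrow X .
\]
Here $q=\wt q(X)$ is the augmented irregularity, $Z$ is compact and $Z_\reg$ is simply connected, \emph{cf.}~Proposition~\ref{structure}.

These results describe $X$ through the holonomy group of $\omega$, which can be read off from the germ of $\omega$ at one smooth point. We ask how much of $X$ that germ remembers. For smooth $X$ the answer is classical. By a theorem of Myers \cite{Mye}, a complete, simply connected, real analytic Riemannian manifold is determined by any of its germs. For singular $X$, the metric on $X_\reg$ is incomplete, and the continuation of a local isometry along a path may run into the singular set of the target.

\subsection*{Local isometries}

Our main result is that Myers' conclusion holds nevertheless.

\begin{bigthm}[A germ determines the space, \S\ref{proofA}]\label{A}
Let $X$ and $X'$ be compact K\"ahler spaces with klt singularities and zero first Chern class, endowed with singular Ricci-flat metrics. Then every germ of a Riemannian isometry from $\wt X_\reg$ to $\wt X'_\reg$ extends to a global isometry
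\[
\wt X_\reg\xrightarrow{\ \sim\ }\wt X'_\reg .
\]
If the germ is holomorphic, it extends to an isomorphism of complex spaces $\wt X\cong\wt X'$.
\end{bigthm}

Any isometry between open subsets of $X_\reg$ and $X'_\reg$ lifts to such a germ. For instance, take two irreducible Calabi--Yau varieties of dimension at least three with simply connected smooth loci. If they contain isometric balls, of whatever size, then they are isomorphic or complex conjugate. Indeed, $\pm J$ are the only parallel complex structures for holonomy $\mathrm{SU}(n)$ with $n\ge3$.

When there is no flat factor, lengths need not be known.

\begin{bigcor}[Geodesics determine the space, \S\ref{proofA}]\label{B}
In Theorem~\ref{A}, assume that $\wt q(X)=0$. Let $\Phi$ be a germ of a diffeomorphism from $\wt X_\reg$ to $\wt X'_\reg$ sending geodesics to reparametrized geodesics. After multiplying the metric of each irreducible factor of $\wt X$ by a suitable positive constant, $\Phi$ extends to a global isometry.
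\end{bigcor}

The extension mechanism does not use the Einstein equation. Let $X$ be a normal compact K\"ahler space. We call $\omega$ \emph{admissible} if $\omega=\theta+\ddc\varphi$, where $\theta$ is a smooth K\"ahler form on $X$ and $\varphi$ is bounded and $\theta$-psh, and if $\omega$ is a real analytic K\"ahler metric on $X_\reg$. Singular K\"ahler--Einstein metrics of any sign on klt spaces are admissible.

\begin{bigthm}[Local isometries are correspondences, \S\ref{closure}]\label{C}
Let $(X,\omega)$ and $(X',\omega')$ be admissible. Assume that no open subset of $X_\reg$ carries a non-zero Killing field. Then for every germ $\Phi$ of a holomorphic isometry from $X_\reg$ to $X'_\reg$, there are finite quasi-\'etale covers
\[
X\xleftarrow{\ \gamma\ }Y\xrightarrow{\ \gamma'\ }X'
\]
such that $\gamma^*\omega=\gamma'^*\omega'$ and $\Phi$ is a branch of $\gamma'\circ\gamma^{-1}$. In particular, $\Phi$ is algebraic if $X$ and $X'$ are projective.
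\end{bigthm}

The idea is to replace completeness by finiteness of volume. Almost every geodesic of $X_\reg$ is complete, so the maximal continuation of $\Phi$ has almost everywhere the same number of sheets. Curvature invariants show that this number is finite. Bishop's theorem then extends the graph across the singularities, and the bounded potentials prevent it from contracting any subvariety.

\subsection*{The local Bochner principle}

To apply this to Ricci-flat metrics, we must rule out local Killing fields. For Corollary~\ref{B} we must also control local Killing tensors. Both follow from a statement about natural linear equations of finite type (Definition~\ref{finite type}).

\begin{bigthm}[Local Bochner principle, \S\ref{proofD}]\label{D}
Let $(X,\omega)$ be as in Theorem~\ref{A}, with $\wt q(X)=0$. Then every solution of a natural equation of finite type on an open subset of $X_\reg$ is parallel.
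\end{bigthm}

\subsection*{Transcendence}

Since a germ of $\omega$ encodes a compact variety, one expects it to be a complicated object. For projective $X$, we say that $\omega$ is \emph{somewhere algebraic} if, in some local coordinates $z$ given by rational functions, its coefficients are algebraic over $\C(z,\bar z)$.

\begin{bigthm}[Algebraic Ricci-flat metrics, \S\ref{transcendence}]\label{E}
Let $X$ be a projective $n$-fold with canonical singularities, and let $\Omega$ be a trivializing section of $K_X$. If a singular Ricci-flat metric on $X$ is somewhere algebraic, then there are a smooth projective variety $W$, a generically finite surjection $\pi\colon W\to X$ and holomorphic $1$-forms $\eta_j$ on $W$ with
\[
\pi^*\Omega=\eta_1\wedge\dots\wedge\eta_n .
\]
This does not happen for a very general hypersurface of degree $n+2$ in $\mathbb P^{n+1}$, $n\ge3$.
\end{bigthm}

\subsection*{Comparison with other works}

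Theorem~\ref{A} generalizes Myers' theorem, and the continuation of local Killing fields on analytic manifolds is due to Nomizu \cite{Nom}. The use of curvature invariants on the frame bundle goes back to \'E.~Cartan and to Singer \cite{Sin}. Algebraicity of local holomorphic isometries was studied for bounded symmetric domains by Clozel--Ullmo \cite{CU} and Mok \cite{Mok}, where the metric is complete and explicit. We know of no earlier extension theorem of this kind for singular K\"ahler--Einstein metrics.

Theorem~\ref{D} rests on the Bochner principle of \cite{CGGN}. Vanishing theorems for Killing tensors obtained from Weitzenb\"ock formulas assume a sign on the sectional curvature, see \cite{HMS}. Local non-existence for generic metrics is proved in \cite{KM}. Our argument borrows the decomposition under a circle action from Guillemin--Kazhdan \cite{GK}, and nearly holomorphic sections from Shimura \cite{Shi}, see also \cite{Sch}. Prolongation of equations of finite type is standard \cite{BCEG}. The Hodge-theoretic obstruction in the last sentence of Theorem~\ref{E} is Deligne's \cite[\S7]{Del}.

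Two limitations should be stated. First, Theorem~\ref{E} falls short of showing that no non-flat Ricci-flat metric is algebraic: it leaves open the varieties for which the forms $\eta_j$ exist, such as resolutions of torus quotients. Second, the compactness of $Z$ is taken from the preprint \cite{FGSW}. Theorems~\ref{C} and~\ref{E} do not depend on that preprint.

\section{Preliminaries}

\subsection{Conventions}

Complex spaces are connected, and $\ddc=i\partial\bar\partial$. A finite surjective map of normal spaces is a \emph{quasi-\'etale cover} if it is \'etale in codimension one. The augmented irregularity $\wt q(X)$ is the largest irregularity of such a cover of $X$. On a K\"ahler manifold, $\nabla$ is the Levi-Civita connection and $\nabla''$ is its $(0,1)$-part. A Ricci-flat K\"ahler metric is real analytic in holomorphic coordinates, because its potentials solve an analytic elliptic equation.

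\subsection{The universal quasi-\'etale cover}

We use the following results about a compact K\"ahler space $X$ with klt singularities and $c_1(X)=0$.
\begin{enumerate}
\item Holomorphic sections of $T^{\otimes a}\otimes(\Omega^1)^{\otimes b}$ over $X_\reg$ are parallel \cite[Theorem~A]{CGGN}.
\item Some quasi-\'etale cover of $X$ is the product of a torus of dimension $\wt q(X)$ and a space of augmented irregularity zero \cite[Theorem~B]{CGGN}.
\item On a quasi-\'etale cover, the tangent sheaf is the sum of a flat sheaf and of parallel summands with holonomy $\mathrm{SU}$ or $\mathrm{Sp}$ \cite[Theorem~C]{CGGN}.
\item Some quasi-\'etale cover is a product of a torus, irreducible Calabi--Yau varieties and irreducible holomorphic symplectic varieties. Moreover, $X$ has arbitrarily small locally trivial projective deformations \cite[Theorems~A and~B]{BGL}.
\item If $X$ is projective, then $\pi_1(X_\reg)$ is virtually abelian \cite[Theorem~1.3]{FGSW}.
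\end{enumerate}

\begin{prp}\label{structure}
There is a quasi-\'etale cover $T\times Z\to X$, where $T$ is a torus of dimension $q=\wt q(X)$, the manifold $Z_\reg$ is simply connected, and $Z=\prod Z_i$. The pullback of $\omega$ is the product of a flat metric on $T$ and of singular Ricci-flat metrics $\omega_i$ on the $Z_i$. The holonomy of $\omega_i$ is $\mathrm{SU}(n_i)$ or $\mathrm{Sp}(n_i/2)$, where $n_i=\dim Z_i\ge2$.
\end{prp}

\begin{proof}
Start with the cover $T\times Z$ from (2). A locally trivial family is real analytically trivial near each fibre \cite{AV}. So $Z_\reg$ is homeomorphic to the smooth locus of a projective deformation of $Z$, and $\pi_1(Z_\reg)$ is virtually abelian by (4) and (5). Since $\wt q(Z)=0$, this group is finite \cite[Lemma~6.1]{CGGN}. After a further cover, it is trivial.

Now $Z$ has no non-trivial quasi-\'etale cover, so (4) writes it as a product of irreducible factors $Z_i$. The K\"ahler class splits because $H^1(Z_i,\R)=0$, and the metric splits by uniqueness. Apply (3) to $Z_i$. The flat summand is trivial, hence zero as $q(Z_i)=0$. If there were two other summands, the volume form of one of them would be a decomposable reflexive form of intermediate degree. Neither kind of irreducible factor carries such a form.
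\end{proof}

We put $\wt X=\C^q\times Z$, where $\C^q$ is the universal cover of $T$.

\subsection{Real analytic metrics}

The next facts are classical, see \cite[Theorem~II.10.8 and \S\S VI.6--7]{KN}. None of them requires completeness.

\begin{lem}\label{analytic}
Let $M$ and $M'$ be real analytic Riemannian manifolds.
\begin{enumerate}
\item If $M$ is simply connected, every germ of a parallel section of a real analytic vector bundle with real analytic connection extends to $M$.
\item A linear isometry $T_xM\to T_{x'}M'$ that identifies the curvature tensors and all their covariant derivatives is the differential of a unique germ of isometry.
\item Let $w$ be a germ of isometry from $x$ to $x'$. If $\exp_x$ and $\exp_{x'}$ are diffeomorphisms on the balls of radius $r$, then $\exp_{x'}\circ\,dw\circ\exp_x^{-1}$ extends $w$ isometrically to $B(x,r)$.
\end{enumerate}
\end{lem}

\subsection{Cut-off functions}

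\begin{lem}\label{cutoff}
Let $(X,\omega)$ be admissible and put $M=X_\reg$. Then $M$ has finite volume. There is a smooth function $u\le0$ on $M$ with $\omega+\ddc u\ge0$ such that all the sets $\{u\ge-s\}$ are compact. There are also functions $\chi_j\in C_c^\infty(M)$, eventually equal to $1$ on any compact set, with $\|d\chi_j\|_{L^1}\to0$.
\end{lem}

\begin{proof}
As $\varphi$ is bounded, $\int_M\omega^n=\int_X\theta^n$. Choose a $\theta$-psh function $\psi$ that is smooth on $M$ and has logarithmic poles along $X\setminus M$, as in \cite[Lemma~2.1]{DP}. Then $u=\psi-\varphi-C$ has the required properties for large $C$.

The Laplacian $\Delta u$ is bounded below. Integration by parts gives
\[
\int_{\{u>-s\}}|du|^2=-\int_M(u+s)_+\,\Delta u\le C's .
\]
Put $\chi_j=\chi(u/j)$, where $\chi$ is smooth, equals $1$ on $[-1,0]$ and vanishes on $(-\infty,-2]$. Then $\|d\chi_j\|_{L^2}^2=O(1/j)$. The $L^1$ statement follows because the volume is finite.
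\end{proof}

\section{Bochner principle for locally defined tensors}

This section proves Theorem~\ref{D}. A \emph{tensor bundle} on a K\"ahler $n$-fold is the bundle associated with a finite-dimensional complex representation of $\mathrm U(n)$. It is a parallel summand of a sum of bundles $T^{\otimes a}\otimes(\Omega^1)^{\otimes b}$, with holomorphic structure $\nabla''$. This applies in particular to the bundle of $(0,1)$-forms, which the metric identifies with $T$.

\subsection{Nearly holomorphic tensors}

No growth condition at the singular set is needed in the following statement.

\begin{prp}\label{nearly}
Let $Z$ be as in Proposition~\ref{structure}, and let $\tau$ be a smooth section of a tensor bundle on $Z_\reg$. If $(\nabla'')^N\tau=0$ for some $N\ge1$, then $\tau$ is parallel.
\end{prp}

\begin{proof}
The tensor $(\nabla'')^{N-1}\tau$ is holomorphic, hence parallel. By descending induction on $N$, it suffices to show that a parallel tensor of the form $A=\nabla''\tau$ vanishes.

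Define a $(1,0)$-form by $a(v)=\langle\tau,A(\bar v)\rangle$, where the Hermitian product is linear in its first argument. Then $(\nabla_{\bar w}a)(v)=\langle A(\bar w),A(\bar v)\rangle$. So $-i\bar\partial a$ is a parallel semipositive $(1,1)$-form. If $A\ne0$, its restriction to some slice $(Z_i)_\reg$ is non-zero. By Schur's lemma, that restriction is a positive multiple of $\omega_i$.

Thus $\omega_i=\theta+\ddc\varphi$ is $\bar\partial$-exact on $(Z_i)_\reg$. So is the smooth K\"ahler form $\theta$, say $\theta=\bar\partial b$ with $b$ of type $(1,0)$. Let $\rho$ be a smooth local potential of $\theta$ near any point of $Z_i$. Then $b+i\partial\rho$ is a holomorphic $1$-form on the smooth part of its domain. Since the singularities are rational, such a form extends holomorphically to a resolution $\pi\colon\widehat Z_i\to Z_i$ \cite[Corollary~1.8]{KS}. Hence $\pi^*b$ extends smoothly to $\widehat Z_i$, and
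\[
0<\int_{\widehat Z_i}\pi^*\theta^{n_i}=\int_{\widehat Z_i}d\big(\pi^*b\wedge\pi^*\theta^{n_i-1}\big)=0 .
\]
This contradiction shows that $A=0$.
\end{proof}

\subsection{Equations of finite type}

\begin{dfn}\label{finite type}
Let $V=(\R^{2n})^*\otimes\C$, let $E$ and $E'$ be complex representations of $\mathrm U(n)$, and let $\sigma\colon V^{\otimes k}\otimes E\to E'$ be equivariant, with $k\ge1$. We call
\begin{equation}\label{eq}
\sigma(\nabla^k\tau)=0
\end{equation}
a \emph{natural equation of finite type} if $e\mapsto\sigma(\xi^{\otimes k}\otimes e)$ is injective for every non-zero $\xi\in V$.
\end{dfn}

\begin{exm}
A \emph{Killing tensor} is a symmetric tensor whose symmetrized covariant derivative vanishes. Those of rank one are dual to Killing fields. The symbol is multiplication by $\xi$ in the polynomial ring $\Sym V$, so the equation has finite type.
\end{exm}

\begin{lem}\label{prolong}
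For large $N$, the map $1\otimes\sigma\colon\Sym^NV\otimes E\to V^{\otimes(N-k)}\otimes E'$ is injective.
\end{lem}

\begin{proof}
Let $S=\Sym V^*$. The transposed symbol is a map of graded modules $S(-k)\otimes E'^*\to S\otimes E^*$, surjective at every point of $V\setminus\{0\}$. By the Nullstellensatz, its cokernel has finite length. So the map is surjective in degree $N\gg0$, which is the dual of our claim.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}\label{proofD}

The statement is local, so we may assume that $\tau$ solves \eqref{eq} on a ball in $Z_\reg$. Fix $N$ as in Lemma~\ref{prolong}.

\emph{Continuation.} Differentiating \eqref{eq} gives $(1\otimes\sigma)(\nabla^N\tau)=0$. The tensor $\nabla^N\tau$ differs from its symmetrization by terms that are linear in lower derivatives of $\tau$, with coefficients built from the curvature. Lemma~\ref{prolong} therefore yields
\[
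\nabla^N\tau=\sum_{j<N}A_j\nabla^j\tau ,
\]
where the $A_j$ are real analytic bundle maps defined on all of $Z_\reg$. In other words, $(\tau,\nabla\tau,\dots,\nabla^{N-1}\tau)$ is parallel for a real analytic connection. By Lemma~\ref{analytic}(1), $\tau$ extends to $Z_\reg$. The extension is analytic, so it still solves \eqref{eq}.

\emph{Weights.} Write $\tau=\sum\tau_m$ according to the weights of the centre of $\mathrm U(n)$. Covectors of type $(0,1)$ have weight $1$, and those of type $(1,0)$ have weight $-1$. Let $m$ be the largest weight occurring in $\tau$. The component of weight $m+k$ of \eqref{eq} is
\[
\sigma\big((\nabla'')^k\tau_m\big)=0 .
\]
The connection is torsion-free and its curvature has type $(1,1)$. Hence $(\nabla'')^N\tau_m$ is symmetric in its $N$ new indices, and it vanishes by Lemma~\ref{prolong}. By Proposition~\ref{nearly}, $\tau_m$ is parallel. So $\tau-\tau_m$ is a solution with fewer weights, and we conclude by induction. \qed

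\section{Continuation of local isometries}

We now turn to Theorems~\ref{A} and~\ref{C}.

\begin{setup}\label{setup}
Let $(X,\omega)$ and $(X',\omega')$ be admissible of dimension $n$, with smooth loci $M$ and $M'$. Assume that $M$ has no non-zero local Killing field. Fix a germ of Riemannian isometry $\Phi$ from $M$ to $M'$.

Let $N$ be the connected component of $\Phi$ in the \'etal\'e space of all such germs. It is Hausdorff by analyticity, and second countable by the Poincar\'e--Volterra theorem. It carries a metric for which the source and target maps $p\colon N\to M$ and $p'\colon N\to M'$ are local isometries.

Let $F$, $F'$ and $F_N$ be the orthonormal frame bundles of $M$, $M'$ and $N$. The induced maps between them are again called $p$ and $p'$. Each frame bundle has a measure $\mu$, locally the product of Riemannian volume and Haar measure. For $a\in\R^{2n}$, the standard horizontal vector field $V_a$ transports a frame $f$ along the geodesic with initial velocity $f(a)$. Its local flow preserves $\mu$.
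\end{setup}

\subsection{Finiteness of the volume}

\begin{lem}\label{complete}
For each $a$, almost every orbit of $V_a$ in $F$, $F'$ and $F_N$ is complete.
\end{lem}

\begin{proof}
Let $K\subset F$ be compact, and let $K_t\subset K$ consist of the points whose forward orbit has lifetime at most $t$. Such an orbit leaves every compact set. For large $j$ we have $\chi_j=1$ on $K$, so the integral of $|V_a\chi_j|$ along the orbit is at least $1$. Since the flow preserves $\mu$,
\[
\mu(K_t)\le t\,\|V_a\chi_j\|_{L^1}\longrightarrow0
\]
by Lemma~\ref{cutoff}. Replacing $a$ by $-a$ treats negative times. The same argument applies to $F'$.

By Lemma~\ref{analytic}(3), an orbit in $F_N$ can be continued as long as its images in $F$ and $F'$ both exist. Preimages of null sets under $p$ and $p'$ are null, which proves the claim for $F_N$.
\end{proof}

Let $\kappa_j$ be the map on $F$ that records the components of $R,\nabla R,\dots,\nabla^jR$ in a frame.

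\begin{lem}\label{separate}
Some $\kappa_j$ is injective on a non-empty open set $U\subset F$.
\end{lem}

\begin{proof}
Let $r$ be the largest rank attained by any of the $\kappa_j$. Choose $j$ and an open set on which $\kappa_j$ has rank $r$. There, the differentials of all the $\kappa_l$ with $l\ge j$ have the same kernel.

Suppose that $r<\dim F$. Then there is a smooth curve $f_t$ with $\dot f_0\ne0$ along which every $\kappa_l$ is constant. By Lemma~\ref{analytic}, the maps $\exp\circ f_tf_0^{-1}\circ\exp^{-1}$ are isometries on a fixed ball. Their derivative at $t=0$ is a Killing field with non-zero $1$-jet, contrary to our assumption. So $\kappa_j$ is an immersion on the chosen open set.
\end{proof}

\begin{prp}\label{finite volume}
The manifold $N$ has finite volume, and $(p,p')\colon N\to M\times M'$ is proper.
\end{prp}

\begin{proof}
Let $d(f)\in\mathbb N\cup\{\infty\}$ be the number of points of $F_N$ above $f\in F$. This function is lower semicontinuous and is pulled back from $M$.

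The map $p'$ is injective on $p^{-1}(U)$. Indeed, $p'(w)$ determines $\kappa_j(p(w))$, hence $p(w)$, and a germ of isometry is determined by the image of one frame. Therefore
\begin{equation}\label{bound}
\int_Ud\,d\mu=\mu\big(p^{-1}(U)\big)\le\mu(F')<\infty .
\end{equation}

Let $\Psi_t$ be the flow of $V_a$. By Lemma~\ref{complete}, for almost every $f$ the orbit of $f$ and the orbits of all points above it are complete. The flow then injects $p^{-1}(f)$ into $p^{-1}(\Psi_tf)$. Using both $t$ and $-t$, we get $d\circ\Psi_t=d$ almost everywhere. So for each $k$, the function $\min(d,k)$ is annihilated by all the $V_a$ in the sense of distributions. As a function on the connected manifold $M$, it is constant almost everywhere. Hence $d$ is constant almost everywhere, and the constant is finite by \eqref{bound}. Thus $N$ has finite volume.

Now let $(w_i)$ be a sequence in $N$ whose image converges in $M\times M'$. By Lemma~\ref{analytic}(3), there is $r>0$ such that $p$ maps each ball $B(w_i,r)$ isometrically onto a normal ball of $M$. In particular, the closed balls $\overline B(w_i,r/2)$ are compact, and the volumes of the balls $B(w_i,r/4)$ are bounded below. A maximal disjoint family of the latter balls is therefore finite. So the sequence lies in finitely many of the compact balls $\overline B(w_i,r/2)$, and has a convergent subsequence.
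\end{proof}

\subsection{A mass estimate}

Bishop's theorem requires a volume bound for a smooth background metric, whereas Proposition~\ref{finite volume} concerns the singular metrics. An estimate of Chern--Levine--Nirenberg type bridges the gap.

\begin{lem}\label{mass}
Let $(N,\omega_N)$ be a K\"ahler $n$-fold of finite volume. Let $f$, $v$ and $h$ be smooth functions on $N$ such that:
\begin{itemize}
\item $f$ is bounded and $\Theta=\omega_N+\ddc f\ge0$;
\item $v\le0$ and $\omega_N+\ddc v\ge0$;
\item $0\le h\le1$, the forms $dh$ and $\ddc h$ are bounded, and $\operatorname{supp}h\cap\{v\ge-s\}$ is compact for every $s$.
\end{itemize}
Then $\int_Nh^{2n}\Theta^n<\infty$.
\end{lem}

\begin{proof}
We may assume $1\le f\le C$. For $0<\varepsilon<1$, put $f_\varepsilon=\max\{(1-\varepsilon)f+\varepsilon v,0\}$. This function is $\omega_N$-psh and takes values in $[0,C]$. Its support meets that of $h$ in a compact set.

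Set $I_j=\int h^{2j}\Theta^j\wedge\omega_N^{n-j}$, so that $I_0<\infty$. For $j\ge1$ and $S=\Theta^{j-1}\wedge\omega_N^{n-j}$, integration by parts gives
\[
\int h^{2j}(\omega_N+\ddc f_\varepsilon)\wedge S
=\int h^{2j}\omega_N\wedge S+\int f_\varepsilon\,\ddc(h^{2j})\wedge S\le C'I_{j-1},
\]
with $C'$ independent of $\varepsilon$. The open sets $\{f_\varepsilon>0\}$ exhaust $N$ as $\varepsilon\to0$, and on them $\omega_N+\ddc f_\varepsilon\ge(1-\varepsilon)\Theta$. Hence $I_j\le C'I_{j-1}$.
\end{proof}

\subsection{The closure of the graph}\label{closure}

Write $\omega=\theta+\ddc\varphi$ and $\omega'=\theta'+\ddc\varphi'$. We treat two cases together.
\begin{itemize}
\item[(H)] The germ $\Phi$ is holomorphic. We put $B=X$, $\theta_B=\theta$ and $\varphi_B=\varphi$.
\item[(R)] The manifold $M$ is simply connected. The pullback under $\Phi$ of the complex structure of $M'$ is parallel. By Lemma~\ref{analytic}(1), it extends to a parallel complex structure $I$ on $M$. We put $B=(M,I)$, let $\theta_B$ be its K\"ahler form, and set $\varphi_B=0$.
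\end{itemize}
In both cases we give $M$ the complex structure of $B$. Since $N$ is connected, all the germs in $N$ are then holomorphic. So $N$ is a K\"ahler manifold with
\begin{equation}\label{forms}
\omega_N=p^*(\theta_B+\ddc\varphi_B)=p'^*(\theta'+\ddc\varphi').
\end{equation}
By Proposition~\ref{finite volume} and Remmert's theorem, the image $\Gamma$ of $N$ is a closed irreducible analytic subset of $M\times M'$, of dimension $n$.

\begin{prp}\label{graph}
The closure $\overline\Gamma\subset B\times X'$ is analytic. Let $Y$ be its normalization. Then $Y\to B$ is a quasi-\'etale cover, and $Y\to X'$ has discrete fibres. Both maps are \'etale on the part $Y^\circ$ of $Y$ lying over $M\times M'$.
\end{prp}

\begin{proof}
\emph{Analyticity.} We apply Lemma~\ref{mass} with $f=-\frac12(\varphi_B\circ p+\varphi'\circ p')$, so that $\Theta=\frac12(p^*\theta_B+p'^*\theta')$. Let $u$ and $u'$ be the functions of Lemma~\ref{cutoff}. In case (H), take $v=\frac12(u\circ p+u'\circ p')$ and $h=1$. In case (R), take $v=u'\circ p'$, and let $h$ be the pullback of any compactly supported cut-off function on $M$. The compactness hypothesis holds because $(p,p')$ is proper.

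Thus $\Gamma$ has locally finite volume in $B\times X'$ with respect to a smooth metric. The complement of $M\times M'$ is analytic. By Bishop's theorem \cite{Bis}, applied in local embeddings, $\overline\Gamma$ is analytic.

\emph{Fibres.} Let $\widehat Y\to\overline\Gamma$ be a resolution, with projections $r$ to $B$ and $r'$ to $X'$. By \eqref{forms}, on a dense Zariski open set we have
\begin{equation}\label{potential}
r^*\theta_B-r'^*\theta'=\ddc\psi,\qquad\psi=\varphi'\circ r'-\varphi_B\circ r .
\end{equation}
The left side is smooth and $\psi$ is bounded. Bounded pluriharmonic functions extend across analytic subsets. So $\psi$ agrees almost everywhere with a smooth function $\wt\psi$ that satisfies the first equation of \eqref{potential} on all of $\widehat Y$.

Suppose that $\overline\Gamma\to B$ has a fibre of positive dimension. Then some compact connected complex manifold maps to $\widehat Y$ in such a way that $r$ is constant and $r'$ is not. On that manifold $-\ddc\wt\psi=r'^*\theta'\ge0$. So $\wt\psi$ is constant and $r'^*\theta'=0$, which is absurd. The proper map $\overline\Gamma\to B$ is therefore finite. It is surjective for dimension reasons.

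In case (H), the map to $X'$ is finite by the same argument. In case (R), the function $\psi=\varphi'\circ r'$ is quasi-psh, so it equals $\wt\psi$ everywhere. It is constant on any holomorphic disc in a fibre of $r'$. By \eqref{potential}, $r^*\theta_B$ vanishes on the disc, so $r$ is constant there too. Hence the fibres of $\overline\Gamma\to X'$ are discrete.

\emph{Ramification.} Both projections have discrete fibres and $X$, $X'$ are normal. So $Y\setminus Y^\circ$ has codimension at least two. The finite surjection $N\to\Gamma$ lifts to $N\to Y^\circ$. This lift is open because $Y^\circ$ is normal, and it is locally injective because $p$ is. By normality it is a local isomorphism. Since $p$ and $p'$ are \'etale, so are both projections of $Y^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Apply Proposition~\ref{graph} in case (H). The two projections of $Y$ are quasi-\'etale covers, and $\Gamma$ contains the graph of $\Phi$. The pullbacks of the metrics agree on $Y^\circ$ by \eqref{forms}. They agree on $Y$ because their potentials are bounded. The last assertion follows from Chow's theorem.
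\end{proof}

\begin{prp}\label{real}
In Setup~\ref{setup}, assume that $M$ and $M'$ are both simply connected and have no non-zero local Killing fields. Then $\Phi$ extends to an isometry $M\to M'$.
\end{prp}

\begin{proof}
Apply Proposition~\ref{graph} in case (R). By purity of the branch locus, $Y\to M$ is \'etale, hence an isomorphism. So $\overline\Gamma$ is the graph of a holomorphic map $G\colon(M,I)\to X'$ with discrete fibres. The points of $N$ are the germs of $G$ at the points of $G^{-1}(M')$. In particular, $p$ is injective. Exchanging the two spaces shows that $p'$ is injective too.

Hence $G$ is injective on $G^{-1}(M')$. Locally, $G$ is then a finite map of degree one onto an open subset of the normal space $X'$. It is therefore a local isomorphism, and $G(M)\subset M'$. This proves that $p\colon N\to M$ is bijective. By symmetry, so is $p'$, and $p'\circ p^{-1}$ is the required isometry.
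\end{proof}

\subsection{Proofs of Theorem~\ref{A} and Corollary~\ref{B}}\label{proofA}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $\wt X=\C^q\times Z$ and $\wt X'=\C^{q'}\times Z'$. By Lemma~\ref{analytic}(1) and Proposition~\ref{structure}, the germs of parallel vector fields span exactly the tangent space of the Euclidean factor. A germ of isometry preserves this distribution and its orthogonal complement. So $q=q'$ and the germ is a product $\Phi_0\times\Phi_1$.

The germ $\Phi_0$ extends to a Euclidean motion, which is holomorphic if $\Phi_0$ is. By Theorem~\ref{D}, local Killing fields on $Z_\reg$ and $Z'_\reg$ are parallel, hence zero. Proposition~\ref{real} extends $\Phi_1$ to an isometry $Z_\reg\to Z'_\reg$.

If $\Phi_1$ is holomorphic, Theorem~\ref{C} realizes it by quasi-\'etale covers $Z\leftarrow Y\to Z'$. Both are isomorphisms, because the smooth loci of $Z$ and $Z'$ are simply connected.
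\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Let $g=\sum g_i$ be the metric of $Z_\reg$, and let $g'$ be the pullback under $\Phi$ of the metric of $\wt X'_\reg$. These metrics have the same unparametrized geodesics. By a classical formula of Painlev\'e, see \cite{MT},
\[
K=\delta^{-2/(2n+1)}g',\qquad\delta=\det g'/\det g,
\]
is a Killing tensor of $g$. It is parallel by Theorem~\ref{D}. Hence $\det K/\det g=\delta^{(1-2n)/(2n+1)}$ is constant, and so $g'$ is parallel.

The holonomy group is a product of groups acting transitively on the unit spheres of the factors. Together with Lemma~\ref{analytic}(1), this gives $g'=\sum c_ig_i$ with constants $c_i>0$. The form $\sum c_i\omega_i$ is again a singular Ricci-flat metric on $Z$, and Theorem~\ref{A} applies to it.
\end{proof}

\begin{exm}
Theorem~\ref{A} cannot be sharpened to an isomorphism $X\cong X'$. All flat tori of a given dimension are locally isometric, and a space is locally isometric to each of its quasi-\'etale covers. Moreover, hyperk\"ahler rotation produces isometric K3 surfaces that are neither isomorphic nor conjugate.
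\end{exm}

\section{Transcendence of Ricci-flat metrics}\label{transcendence}

\begin{proof}[Proof of Theorem~\ref{E}]
In the given coordinates, write $\Omega=a(z)\,dz_1\wedge\dots\wedge dz_n$. Extend the coefficients of $\omega$ to holomorphic functions $g_{i\bar j}(z,w)$, which restrict to the metric on $w=\bar z$. The K\"ahler condition and the Monge--Amp\`ere equation become
\[
\frac{\partial g_{i\bar j}}{\partial z_k}=\frac{\partial g_{k\bar j}}{\partial z_i},\qquad
\det\big(g_{i\bar j}(z,w)\big)=c\,a(z)\,\overline{a(\bar w)},\quad c>0 .
\]
Fix a general $w$. The forms $\vartheta_j=\sum_ig_{i\bar j}(z,w)\,dz_i$ are closed, and their coefficients are algebraic over $\C(X)$. After rescaling one of them, their product is $\Omega$.

Let $\pi\colon W\to X$ be a smooth projective model of the field generated by these coefficients. Let $U\subset W$ be a dense Zariski open set on which the $\vartheta_j$ are regular. Deligne's bigrading $H^*(U,\C)=\bigoplus I^{a,b}$ is compatible with cup products \cite{PS}. In degree one, only $I^{1,0}$, $I^{0,1}$ and $I^{1,1}$ occur. In degree $k$, restriction identifies $H^0(W,\Omega^k_W)$ with $I^{k,0}$.

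Let $\eta_j$ be the holomorphic form representing the $(1,0)$-component of $[\vartheta_j]$. Taking the $(n,0)$-component of $[\vartheta_1]\cup\dots\cup[\vartheta_n]=[\pi^*\Omega]$ gives $\eta_1\wedge\dots\wedge\eta_n=\pi^*\Omega$.

Now let $X$ be a very general hypersurface of degree $n+2$, with $n\ge3$, and let $H$ be its primitive middle cohomology. The monodromy group is Zariski dense in the symplectic or orthogonal group of $H$ \cite{Bea}. So $H$ is irreducible, and the Lie algebra of its Mumford--Tate group contains $\mathfrak{sp}(H)$ or $\mathfrak{so}(H)$ \cite[\S7]{Del}. As $H^{n,0}$ and $H^{n-1,1}$ are non-zero, this Lie algebra has a non-zero Hodge component of type $(n-1,1-n)$.

If the $\eta_j$ existed, the image of $\bigwedge^nH^1(W,\Q)$ in $H^n(W,\Q)$ would contain $\pi^*H$. The Mumford--Tate group of $H$ would then be a quotient of that of $H^1(W,\Q)$. The Lie algebra of the latter has only the types $(1,-1)$, $(0,0)$ and $(-1,1)$. This is impossible, since $n-1\ge2$.
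\end{proof}

\end{document}
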